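\documentclass{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\re{\mathrm{e}}
\def\cz{\mathbb{C}}
\def\gz{\mathbb{Z}}
\def\rz{\mathbb{R}}
\def\gH{\mathfrak{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\balpha{\bm{\alpha}}
\def\bsigma{\bm{\sigma}}
\def\bp{\bm{p}}
\def\TF{\mathrm{TF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title[Pointwise Strong Scott Conjecture]{The Strong Scott Conjecture in the
Furry Picture: Pointwise Convergence and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
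We show that the ground state density of a heavy neutral atom in the Furry
picture converges pointwise on the scale $Z^{-1}$ to the density of the
relativistic Bohr atom. We find the optimal rate, the leading correction, and
the transition to the Thomas-Fermi density.
\end{abstract}

\maketitle

\section{Introduction}

The electrons of an atom with large nuclear charge $Z$ occupy several length
scales. Most of them are at distances of order $Z^{-1/3}$ from the nucleus,
where Thomas-Fermi theory applies (Lieb and Simon \cite{LS}). The innermost ones
are at distances of order $Z^{-1}$ and hardly feel each other. They produce the
$Z^2$ term of the energy predicted by Scott \cite{Sc}. Lieb \cite{L} conjectured
that the density on this scale tends to that of the Bohr atom, i.e., of
infinitely many non-interacting electrons. Iantchenko et al \cite{ILS} proved
this strong Scott conjecture, pointwise for spherical averages. Heilmann and Lieb
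\cite{HL} found that the limit decays like $|x|^{-3/2}$, with the same coefficient
as the singularity of the Thomas-Fermi density.

Since the inner electrons of a heavy atom are fast, relativistic models are of
particular interest. For the Chandrasekhar operator, weak convergence of the
density is due to Frank et al \cite{FMSS}. Ivrii \cite{I} gave $L^p$ error bounds
for the Schr\"odinger and Chandrasekhar operators at distances much smaller than
$Z^{-1/2}$. We refer to \cite{FMS} for a review.

The present paper concerns the no-pair operator in the Furry picture. Handrek and
Siedentop \cite{HS} established its Scott correction. Merz and Siedentop
\cite{MS}, whose work is our starting point, proved the strong Scott conjecture
for it in the following form: for the equal-weight mixture of the ground states,
the density converges when integrated against radial functions with at most
Coulomb-like singularities. Their result has no rate, and they left pointwise
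convergence open. Recently Frank and Merz \cite{FM} proved an upper bound on the
limiting density which is sharp at the origin. They expect it to be sharp at
infinity as well.

The convergence proofs just mentioned differentiate the energy with respect to an
external potential. This ties the test functions to the admissible perturbations,
and the error to the error in the Scott correction. We use the eigenvalue
equation instead. This gives pointwise convergence for every ground state, with
the optimal rate, in the whole range from the nucleus to the Thomas-Fermi scale.
To our knowledge the optimal rate and the leading correction have not been proven
before in any of these models.

\section{Definitions \& main results}

Fix $\gamma\in(0,1)$. Let $Z$ be a positive integer and $c=Z/\gamma$ the velocity
of light. We measure lengths in units of $1/c$ and energies in units of $c^2$, so
that the Scott scale is $1$ and the Thomas-Fermi scale is $Z^{2/3}$. For
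$\kappa\in\gz\setminus\{0\}$ put
$$
\alpha:=\frac1c,\quad \epsilon:=Z^{-2/3},\quad s_\kappa:=\sqrt{\kappa^2-\gamma^2},
\quad s:=s_1,\quad m(x):=\max\{1,|x|^{s-1}\}.
$$
Let $D:=D_0-\gamma/|x|$, with $D_0:=\balpha\cdot\bp+\beta$, be the distinguished
Coulomb-Dirac operator in $L^2(\rz^3:\cz^4)$ (Nenciu \cite{N}). We set
$\Lambda:=\one(D>0)$, $\gH:=\Ran\Lambda$, and $h:=(D-1)|_\gH$. The Furry operator
$H_N$ is defined by the form of
$$
\sum_{j=1}^Nh_j+\alpha\sum_{i<j}|x_i-x_j|^{-1}
$$
on the $H^{1/2}$ functions in $\gH_N:=\bigwedge^N\gH$. We write $E_N$ for the
bottom of its spectrum. Matte and Stockmeyer \cite{MSt} showed that $E_Z$ is an
eigenvalue and that $E_Z\le E_{Z-1}$.

A \emph{ground state} is any pure or mixed state in $\ker(H_Z-E_Z)$. Its
spin-summed density is $\rho_Z$, and $\rho_{Z,\kappa}$ is its spherically averaged
density in the spin-orbit channel $\kappa$, see \eqref{kanal}. In the notation of
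\cite{MS} these are $c^{-3}\rho(x/c)$ and $c^{-3}\rho_\kappa(x/c)$. We will see
that they are continuous away from the origin for large $Z$.

The local spectral measure of the Bohr atom at radius $r=|x|$ is
$$
n_r(I):=\tr_{\cz^4}\one_I(h)(x,x),\qquad n_r(E):=n_r([-1,E]).
$$
Its part in channel $\kappa$ is $n_{r,\kappa}$. The hydrogenic densities are
$\rho^H(x):=n_r(0)$ and $\rho^H_\kappa(x):=n_{r,\kappa}(0)$. The density of states
at threshold will turn out to be $\nu:=\sum_\kappa\nu_\kappa$, where
\begin{equation}\label{nu}
\nu_\kappa(x):=\frac{|\kappa|}{2\pi r^2}\left[\gamma J_{2s_\kappa}(z)^2
+\frac1\gamma\Big(\kappa J_{2s_\kappa}(z)+\frac z2J_{2s_\kappa}'(z)\Big)^2\right],
\quad z:=\sqrt{8\gamma r},
\end{equation}
and $J$ is the Bessel function. Note that $\nu_\kappa>0$.

Finally, let $\rho_1^\TF$ be the neutral Thomas-Fermi density of unit charge in
atomic units, $\Theta(|x|)/|x|$ its total potential, and
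$a_\TF:=\int\rho_1^\TF(y)|y|^{-1}\rd y\approx1.79$. In our units the Thomas-Fermi
potential $\phi$, density $\rho^\TF$, and screening potential $V$ are
$$
\phi(x):=\frac{\gamma\,\Theta(\gamma\epsilon|x|)}{|x|},\qquad
\rho^\TF:=\frac{(2\phi)^{3/2}}{3\pi^2},\qquad
V:=\frac\gamma{|x|}-\phi=\alpha\rho^\TF*\frac1{|x|}.
$$

The following results hold for all sufficiently large $Z$, uniformly in the choice
of the ground state. We put $\delta:=1/32000$; this value is not optimized.

\begin{theorem}[Pointwise convergence of the density]\label{t1}
There is a constant $C_\gamma$ such that
$$
\left|\frac{\rho_Z(x)}{\rho^H(x)}-1\right|\le C_\gamma Z^{-2/3}(1+|x|)
\qquad\text{for }0<|x|\le Z^{2/3}.
$$
\end{theorem}

\begin{theorem}[The leading correction]\label{t2}
For every $R>0$, uniformly in $0<|x|\le R$,
$$
\rho_Z(x)=\rho^H(x)-a_\TF\gamma^2Z^{-2/3}\nu(x)+O\big(Z^{-2/3-\delta}m(x)^2\big).
$$
For fixed $\kappa$ the same holds with $\rho_{Z,\kappa}$, $\rho^H_\kappa$, and
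$\nu_\kappa$.
\end{theorem}

\begin{theorem}[Transition to the Thomas-Fermi density]\label{t3}
We have $|x|^{3/2}\rho^H(x)\to(2\gamma)^{3/2}/(3\pi^2)$ as $|x|\to\infty$.
Moreover, for every $R>0$,
$$
\lim_{Z\to\infty}\ \sup_{0<|x|\le RZ^{2/3}}
\left|\frac{\rho_Z(x)}{\rho^H(x)\,\Theta(\gamma Z^{-2/3}|x|)^{3/2}}-1\right|=0.
$$
\end{theorem}

All three are consequences of one estimate. It says that near $x$ the atom looks
like a Bohr atom filled up to the energy $-V(x)$.

\begin{theorem}[Reduction to the Bohr atom]\label{t4}
For $0<r=|x|\le Z^{2/3+\delta}$,
$$
|\rho_Z(x)-n_r(-V(x))|\le C_\gamma Z^{-2/3-\delta}m(x)^2(1+r)^{-1/2}.
$$
The same holds for $\rho_{Z,\kappa}$ and $n_{r,\kappa}$ with a constant depending
on $\kappa$.
\end{theorem}

We add some comments.

(1) The bound in Theorem \ref{t1} is attained at both ends of its range. The rate
$Z^{-2/3}$ is exact by Theorem \ref{t2}. By Theorem \ref{t3}, the ratio
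$\rho_Z/\rho^H$ tends to one uniformly on $0<|x|\le R_Z$ if and only if
$R_Z=o(Z^{2/3})$. A correction of the type in Theorem \ref{t2} to the
non-relativistic density at the nucleus appears in the heuristic work of Englert
and Schwinger \cite{ES}.

(2) The first claim of Theorem \ref{t3} is the relativistic analogue of the
leading asymptotics in \cite{HL}. For $\gamma<1$ it confirms the expectation of
\cite{MS,FM} that the decay $|x|^{-3/2}$ is sharp. The second claim contains the
pointwise convergence $\rho_Z/\rho^\TF\to1$ for $1\ll|x|\le RZ^{2/3}$. Convergence
in the Coulomb norm on the Thomas-Fermi scale was known \cite{MS19}.

(3) Theorem \ref{t4} and \eqref{rhoH} below give $\rho_Z\le C\rho^H$ for
$|x|\le Z^{2/3+\delta}$. Since also $\int\rho_Z=Z$, dominated convergence yields
$\int\rho_ZU\to\int\rho^HU$ whenever $\int\rho^H|U|<\infty$ and
$U=O(|x|^{-3/2})$ at infinity. Here $U$ need not be radial and may be more
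singular than the Coulomb potential.

(4) We do not treat the critical coupling $\gamma=1$, ions, or molecules, and we
prove no asymptotics beyond $|x|=Z^{2/3+\delta}$.

(5) The proof compares $h+V(x)$ with the operator describing the removal or
addition of one electron, as in the Lehmann representation \cite{Le} of the
Green function. The two are intertwined up to the fluctuations of the screening
potential (Lemma \ref{intertwine}), which are much smaller than the potential
itself (Lemma \ref{fluct}). A Tauberian argument then compares their spectral
projections. High energies are removed beforehand (Proposition \ref{uv}).

From now on $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\gamma$ and
on parameters that are declared fixed, and $A\asymp B$ means
$A\lesssim B\lesssim A$. By convexity we may assume that the ground state is a unit
vector $\psi$. We write $\rho$ for $\rho_Z$, and we put
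$$
\tau:=\epsilon Z^{-1/1000}.
$$
The facts from Thomas-Fermi theory that we use are listed in Appendix \ref{a:tools}.

\section{The local spectral measure of the Bohr atom}

We recall that $D$ has no spectrum in $(-1,s)$ and that
$|D|\asymp\sqrt{1+p^2}$ as forms (Morozov and M\"uller \cite{MM} and Hardy's
inequality). Hence, by Kato's inequality,
\begin{equation}\label{kato}
|x-y|^{-1}\lesssim|D|\qquad\text{uniformly in }y.
\end{equation}
By Sommerfeld's formula \eqref{sommerfeld}, $h$ has $O(e^{-3/2})$ eigenvalues
below $-e$. Thus $\tr h_-^2<\infty$, and the sum of its lowest $Z+1$ eigenvalues
is at least $-CZ^{1/3}$.

Away from the origin, $D_0^2=1-\Delta$ gives
\begin{equation}\label{square}
-\Delta u=(D^2-1)u+\frac{2\gamma}{|y|}Du
+\Big(\frac{\gamma^2}{|y|^2}+\ri\gamma\frac{\balpha\cdot y}{|y|^3}\Big)u.
\end{equation}
We combine this with the standard interior estimate for $|y-x|\le d/2$,
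\begin{equation}\label{interior}
|u(x)|+\Big(\frac d{|y-x|}\Big)^{1/2}|u(y)-u(x)|
\lesssim d^{-3/2}\|u\|_{L^2(B(x,d))}+d^{1/2}\|\Delta u\|_{L^2(B(x,d))}.
\end{equation}
Note also that $n_r(I)\asymp\sup|u(x)|^2$, where the supremum is over unit vectors
$u\in\Ran\one_I(h)$.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item[(a)] For fixed $k$ and $r\ge20$, both $n_r(-10/r)$ and
$\|\one_{|y|\ge r/2}\one(h\le-10/r)\|$ are $O(r^{-k})$.
\item[(b)] For $E\ge0$ we have
$n_r(E)\lesssim m(r)^2\big(E+\frac1{1+r}\big)^{3/2}(1+E)^{3/2}$.
\item[(c)] As $r\to\infty$, we have
$r^{3/2}n_r(e/r)\to(2(e+\gamma))_+^{3/2}/(3\pi^2)$ locally uniformly in $e\in\rz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Du=\lambda u$ with $0<\lambda\le1-10/r$, and let $\theta$ be a real
cutoff vanishing for $|y|\le r/4$. Then
$$
(1-4/r)^2\|\theta u\|^2\le\|D\theta u\|^2
=\lambda^2\|\theta u\|^2+\||\nabla\theta|u\|^2,
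$$
so $\|\theta u\|^2\le r\||\nabla\theta|u\|^2$. Iterating with nested cutoffs
satisfying $|\nabla\theta|\lesssim1/r$ shows that $\|\one_{|y|\ge r/2}u\|$ is
smaller than any power of $1/r$. By \eqref{square} and \eqref{interior}, so is
$|u(x)|$. There are only $O(r^{3/2})$ such eigenfunctions.

(b) For $u\in\Ran\one(|h|\le E)$, \eqref{square} gives
\begin{equation}\label{bernstein}
\|\Delta u\|_{L^2(B(x,r/2))}\lesssim d^{-2}\|u\|,\qquad
d^{-2}:=E+E^2+r^{-1}+r^{-2}.
\end{equation}
Hence $n_r([-E,E])\lesssim d^{-3}$. If $r\ge20$ and $E\le1$, we use this with
$E+10/r$ in place of $E$ and add (a). In the remaining cases we may assume
$E\ge1$. Then $n_r(E)\lesssim E^3$ for $r\ge c_0/E$, and \eqref{growth} extends
the bound to smaller $r$.

(c) The substitution $y\mapsto x+\sqrt r\,y$ turns $r(D-1)$ into
$$
D_r:=\sqrt r\,\balpha\cdot\bp+r(\beta-1)-\gamma r|x+\sqrt r\,y|^{-1}.
$$
For $f\in C_c^\infty(\rz^3:\cz^2)$ we have in $L^2$
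$$
D_r\Big(f,\frac{\bsigma\cdot\bp f}{2\sqrt r}\Big)\to\big((p^2/2-\gamma)f,0\big),
\qquad D_r(0,f)=-2r(0,f)+O(\sqrt r).
$$
So $(D_r\pm\ri)^{-1}\to(p^2/2-\gamma\pm\ri)^{-1}\oplus0$ strongly. Therefore
$\vartheta(D_r)\to\vartheta(p^2/2-\gamma)\oplus0$ strongly for
$\vartheta\in C_c(\rz)$. By \eqref{bernstein} and \eqref{interior}, the unit
vectors in $\Ran\vartheta(D_r)$ are uniformly H\"older continuous at $y=0$. The
convergence thus extends from mollifiers to the delta function at $0$, i.e.,
$$
r^{3/2}\int\vartheta(rE)^2\rd n_r(E)\to\frac2{(2\pi)^3}\int\vartheta(p^2/2-\gamma)^2\rd p.
$$
By (a) no mass escapes to $-\infty$. The convergence is locally uniform, since
the functions are monotone and the limit is continuous.
\end{proof}

The ground state of $D$ has modulus proportional to $|x|^{s-1}\re^{-\gamma|x|}$.
Together with Lemma \ref{weyl} this shows
\begin{equation}\label{rhoH}
\rho^H(x)\asymp m(x)^2(1+|x|)^{-3/2}.
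\end{equation}
The upper bound is the one of Frank and Merz \cite{FM}. Next we resolve $n_r$ down
to the level spacing $e^{3/2}$.

\begin{lemma}\label{dos}
Fix $C_1$. If $0<e\le C_1/(1+r)$ and $I\subset[-e,e]$ is an interval, then
$$
n_r(I)\lesssim(|I|+e^{3/2})\,m(r)^2(1+r)^{-1/2}.
$$
\end{lemma}

\begin{proof}
By subdividing $I$ we may assume $|I|\le e^{3/2}$. By Lemma \ref{weyl}(b) we may
assume that $e$ is small, and by \eqref{growth} that $r\ge c_0$. Let
$u\in\Ran\one_I(h)$ be normalized and $\lambda\in1+I$.

\emph{Step 1.} We claim that
\begin{equation}\label{dwell}
\int_{r/2<|y|<2r}|u|^2\lesssim(er)^{3/2}.
\end{equation}
Let $c_1$ be a small constant. The claim is trivial unless $2r\le\xi_1^2:=c_1/e$.
We may assume that $u$ is a single partial wave, and we consider its radial
components $u_\pm$ from Appendix \ref{a:pw}. Write $u_\pm(\xi^2)=\xi^{1/2}w(\xi)$.
Then \eqref{coulomb} becomes
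$$
w''+(Q_0-l\xi^{-2})w=f,\qquad Q_0:=8\gamma\lambda+4(\lambda^2-1)\xi^2,\qquad
l:=4s_\kappa(s_\kappa\mp1)+\tfrac34,
$$
where $f=-4\xi^{3/2}\big((D^2-\lambda^2)u+2\gamma\xi^{-2}(D-\lambda)u\big)_\pm$.
On $[0,2\xi_1]$ we have $Q_0\asymp1$ and $|Q_0'|\le Ce\xi$. By \eqref{kato},
$\int_0^{2\xi_1}|f|^2\lesssim e^3(\xi_1^2+1)\lesssim e^2$.

The normalization gives $\int_{\xi_1/2}^{2\xi_1}|w|^2\lesssim e$. Testing the
equation with a cutoff times $w$, and using $l\ge-1/4$, gives
$\int_{\xi_1}^{3\xi_1/2}|w'|^2\lesssim e$. So
$|w|^2+|w'|^2\lesssim e^{3/2}$ at some point $\xi_*\in[\xi_1,2\xi_1]$.

If $|\kappa|=1$, we apply Gronwall's inequality to $(|w'|^2+Q_0|w|^2)^{1/2}$ on
$[\sqrt{c_0/2},\xi_*]$. There $\int(e\xi+\xi^{-2})\lesssim1$ and
$\int|f|\lesssim e^{3/4}$. We get $|w|^2\lesssim e^{3/2}$ and hence \eqref{dwell}.

If $|\kappa|\ge2$, then $l>0$, and $w'$ and $w/\xi$ are $O(\xi^{2s_\kappa-3/2})$ at
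zero. Put
$$
\cE:=|w'|^2+(Q_0-l\xi^{-2})|w|^2,\qquad
S:=\sup_{0<R\le\xi_*}\frac1R\int_0^R(|w'|^2+|w|^2)<\infty.
$$
We have $\cE'=(Q_0'+2l\xi^{-3})|w|^2+2\Rea\overline{w'}f$. Thus, for
$\xi\le\xi_*$,
$$
\cE(\xi)+2l\int_\xi^{\xi_*}\frac{|w(t)|^2}{t^3}\rd t
\le X:=C_{c_1}(e^{3/2}+e^{3/4}S^{1/2})+Cc_1S,
$$
with $C$ independent of $c_1$. Since $\cE(0+)=0$, we get
$l\int_0^{\xi_*}|w|^2t^{-3}\rd t\le X$. Averaging the inequality $\cE\le X$ over
$(0,R)$ now gives $R^{-1}\int_0^R(|w'|^2+Q_0|w|^2)\le2X$. For small $c_1$ it
follows that $S\lesssim e^{3/2}$, which again gives \eqref{dwell}.

\emph{Step 2.} Let $\eta:=(er)^{3/4}\lesssim1$ and
$Q:=\lambda^2-1+2\gamma\lambda/|y|$. On $B(x,r/2)$ we have $|Q|\lesssim r^{-1}$ and
$|\nabla Q|\lesssim r^{-2}$. By \eqref{square} and \eqref{dwell}, the $L^2$ norm of
$(\Delta+Q)u$ on this ball is $O(r^{-3/2}\eta)$. Multiply $u$ by a cutoff at scale
$r$ which is one near $x$ and supported in $B(x,r/4)$. The product $v$ satisfies
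$$
\|v\|\lesssim\eta,\qquad\|\nabla v\|\lesssim r^{-1/2}\eta,\qquad
\|(\Delta+Q)v\|\lesssim r^{-3/2}\eta.
$$
With $\varrho:=|y-x|$, the identity of Morawetz \cite{Mo} reads
$$
\Rea\langle(\partial_\varrho+\varrho^{-1})v,(-\Delta-Q)v\rangle
=2\pi|v(x)|^2+\int\frac{|\nabla v|^2-|\partial_\varrho v|^2}\varrho
+\frac12\int(\partial_\varrho Q)|v|^2.
$$
By Hardy's inequality, $|u(x)|^2\lesssim r^{-2}\eta^2=e^{3/2}r^{-1/2}$.
\end{proof}

\section{Controlling high energies}

\subsection{Functions of the Coulomb-Dirac operator}

Put $\Omega(x,y):=(|x|/|y|+|y|/|x|)^{1-s}$. In this section $F$ denotes a function
which is holomorphic near $\{\Rea\lambda\ge0\}$ and decays there like a negative
power of $|\lambda|$.

\begin{lemma}\label{kernel}
There is $c_2>0$ such that the following holds. If
$|F(\ri t)|\le(1+|t|)^{-\vartheta}$ with fixed $\vartheta\in[0,1)$, then for $x\ne y$
$$
|(\Lambda F(D))(x,y)|\lesssim\Omega(x,y)|x-y|^{\vartheta-3}\re^{-c_2|x-y|}.
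$$
For $\vartheta>0$, $\Lambda F(D)$ is the integral operator with this kernel. The
same is true for operator-valued $F$.
\end{lemma}

\begin{proof}
Suppose that $u\in\dom D$ solves $Du=\ri tu$ in $B(x,d)$, where
$d(1+|t|)\le c_0$. Then
\begin{equation}\label{local}
|u(x)|\lesssim m(x/d)\,d^{-3/2}\|u\|_{L^2(B(x,d))}.
\end{equation}
For $|x|\ge d/8$ this follows from \eqref{square} and \eqref{interior}. For
$|x|<d/8$, each partial wave of $u$ is a multiple of the regular solution on
$B(0,d/2)$. Hence, by \eqref{frob},
$\int_{|y|<2|x|}|u|^2\lesssim(|x|/d)^{2s+1}\int_{|y|<d/2}|u|^2$, and we apply
\eqref{interior} in $B(x,|x|/2)$.

Let $G_t:=(D-\ri t)^{-1}$ and $d:=c_0\min\{|x-y|,(1+|t|)^{-1}\}$. For some $c_3>0$,
$$
\|\one_{B(x,d)}G_t\one_{B(y,d)}\|\lesssim d\,\re^{-c_3(1+|t|)|x-y|}.
$$
Indeed, if $(1+|t|)|x-y|\le1$, then \eqref{kato} gives $\one_B\lesssim d|D|$ for
both balls, and $\||D|G_t\|\le1$. Otherwise we use the argument of Combes and
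Thomas \cite{CT}: $\|\re^fG_t\re^{-f}\|\le2(s^2+t^2)^{-1/2}$ whenever
$2|\nabla f|\le(s^2+t^2)^{1/2}$.

Applying \eqref{local} in both variables, and using
$m(x/d)m(y/d)\lesssim\Omega(x,y)$, we get
$$
|G_t(x,y)|\lesssim\Omega(x,y)|x-y|^{-2}\re^{-c_3(1+|t|)|x-y|/2}.
$$
The diagonal does not contribute to $G_t$, since $\|\one_BG_t\one_B\|$ tends to
zero with the radius of $B$. It remains to insert the bound into Cauchy's formula
$\Lambda F(D)=\frac1{2\pi}\int_\rz F(\ri t)G_t\,\rd t$.
\end{proof}

The next lemma is modeled on Stein's theorem \cite{St} on singular integrals with
power weights. Fix $0\le b\le a<3/2$ with $b<s+1/2$. We call $w=w_0w_1$ a
\emph{weight} if
$$
w_0(y)=|y-z|^{-a}(|y|+|z|)^{a-b}\ \text{ for some }z\in\rz^3,\qquad
\frac{w_1(x)}{w_1(y)}\le(1+|x-y|)^2,
$$
and $w_1>0$ is bounded. Its \emph{truncations} are the bounded functions
$\min\{w_0,j\}w_1$, $j>0$.

\begin{lemma}\label{weights}
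If $|F|\le1$ on $\{\Rea\lambda\ge0\}$ and $w$ is a truncated weight, then
$\|w\Lambda F(D)f\|\lesssim\|wf\|$. The constant depends only on $\gamma,a,b$.
\end{lemma}

\begin{proof}
It suffices to bound $[w,\Lambda F(D)]w^{-1}$. Truncation does not increase
$|w_0(x)/w_0(y)-1|$. By Lemma \ref{kernel} the kernel of this operator is
therefore dominated by $k_0+k_1$, where
$$
k_0:=\Big|\frac{w_0(x)}{w_0(y)}-1\Big|\frac{\Omega(x,y)}{|x-y|^3},\qquad
k_1:=\frac{\Omega(x,y)}{|x-y|^2}\re^{-c_2|x-y|/2}.
$$
Let $r_>$ and $r_<$ be the larger and the smaller of $|x|,|y|$. The kernel
$S_\sigma:=(r_>/r_<)^\sigma r_>^{-3}$ is bounded on $L^2$ for $\sigma<3/2$, by the
Schur test with $|y|^{-3/2}$.

In the region $r_>\ge2r_<$ we have $k_1\lesssim S_{1-s}$ and
$k_0\lesssim\omega(x)S_{b+1-s}$, where $\omega(x):=((|x|+|z|)/|x-z|)^a$. The factor
$\omega$ is bounded outside $B:=B(z,|z|/2)$. Moreover, $\int_B\omega^2\lesssim|B|$,
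and $S_\sigma(x,y)\asymp S_\sigma(x',y)$ for $x,x'\in B$. So $\omega S_{b+1-s}$ is
bounded.

In the region $r_><2r_<$ we have $\Omega\lesssim1$, so $k_1$ is dominated by an
integrable convolution kernel, and
$$
k_0\lesssim\Big|\frac{|y-z|^a}{|x-z|^a}-1\Big||x-y|^{-3}+|x-y|^{-2}|y|^{-1}.
$$
The first term passes the Schur test with $|y-z|^{-3/2}$, because $a<3/2$. The
second one, restricted to this region, passes it with the constant function.
\end{proof}

\subsection{The potential of the electrons}

On $N$-particle functions put $W(y):=\sum_j|x_j-y|^{-1}$ and
$\cN:=\sum_j(h_j)_+$. For $N\le Z+1$ we have $\cN\le H_N+CZ^{1/3}$.

\begin{lemma}\label{pot}
For $N\le Z+1$, $1\le M\le\varrho$, and all $y$, as forms on $\gH_N$,
\begin{equation}\label{shell}
\sum_j\frac{\one(M<|x_j-y|\le\varrho)}{|x_j-y|}\lesssim\frac\cN M+M^{3/2}\varrho^{1/2},
\qquad W(y)\lesssim\cN+Z^{1/3}.
\end{equation}
\end{lemma}

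\begin{proof}
For $t=2^iM\le\varrho$ let $\chi_t$ be the indicator function of $t<|x-y|\le2t$, and
let $P_t:=\one(h\le M/t)$. On $\gH$ we have $\chi_t\le2P_t\chi_tP_t+2(1-P_t)$. Now
$\sum_tt^{-1}(1-P_t)\le2h_+/M$, and $\tr P_t\chi_tP_t\lesssim(Mt)^{3/2}$ by Lemma
\ref{weyl}(b). By the Pauli principle, the second quantization of a positive
operator is bounded by its trace. This proves the first bound.

For the second bound take $M=1$ and $\varrho=Z^{2/3}$. The region $|x-y|>\varrho$
contributes at most $N/\varrho$. In the region $|x-y|\le1$ we split at $h=1$. We
use \eqref{kato} above this energy, and the trace bound
$\int_{|x-y|\le1}m(x)^2|x-y|^{-1}\rd x\lesssim1$ below it.
\end{proof}

\subsection{A pointwise bound}

Put $\Psi(x):=\sqrt Z\,\psi(x,\cdot)\in\cz^4\otimes\gH_{Z-1}$, so that
$\rho(x)=\|\Psi(x)\|^2$. One-particle operators act on the variable $x$. Let
$K:=H_{Z-1}-E_Z+1\ge1$. Since $E_Z\le0$ by \eqref{HS}, Lemma \ref{pot} gives
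\begin{equation}\label{WK}
W(y)\lesssim Z^{1/3}K\quad\text{on }\gH_{Z-1}.
\end{equation}
For a fixed integer $k\ge2$ and $\mu\ge1$ define the filters
$$
g(\lambda):=\Big(1-\Big(\frac\lambda{\lambda+\mu}\Big)^k\Big)^3,\qquad q:=1-g.
$$
For $\Rea\lambda\ge0$ we have $|q|\le7\min\{1,|\lambda|/\mu\}^k$ and
$|g|\lesssim\min\{1,\mu/|\lambda|\}^3$. We abbreviate $\Lambda g(D)$ and
$\Lambda q(D)$ by $g$ and $q$.

\begin{proposition}\label{uv}
For large $Z$ and every weight $w$ we have
$\|wK^{1/2}\Psi\|\lesssim\|w\Psi\|$. Moreover, $\Psi$ is continuous for $x\neq0$, and
$$
\|\Psi(x)\|\lesssim m(x),\qquad
\|(q\Psi)(x)\|\lesssim(\mu^{1-k}+\epsilon\mu^{-1/8})\,m(x).
$$
\end{proposition}

\begin{proof}
Let $\Xi:=K^{1/2}\Psi\in L^2$ and $S:=\Lambda(D+K)^{-1}$. Let $Y(x)$ be the operator
of the form $\alpha K^{-1/2}W(x)K^{-1/2}$ on $\gH_{Z-1}$. By \eqref{WK},
$\|Y(x)\|\lesssim\epsilon$. The weak eigenvalue equation for $\psi$ reads
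\begin{equation}\label{eq}
\Psi=2S\Psi-SK^{1/2}Y\Xi.
\end{equation}
Thus $\Xi=KS(2K^{-1/2}\Psi-Y\Xi)$. Weights commute with $K$ and $Y$. So we may
diagonalize $K$ and apply Lemma \ref{weights} to $F=K/(\lambda+K)$. For truncated
weights this gives $\|w\Xi\|\lesssim\|w\Psi\|+\epsilon\|w\Xi\|$. We absorb the last
term and remove the truncation. This proves the first claim.

Since $|q(\lambda)K^{1/2}/(\lambda+K)|\lesssim\mu^{-1/2}$, the same argument gives
$\|wq\Psi\|\lesssim\mu^{-1/2}\|w\Psi\|$ for truncated weights. On the other hand,
the Pauli principle and Lemma \ref{weyl}(b) give
\begin{equation}\label{pauli}
\|(g\Psi)(x)\|^2\le\int g(1+E)^2\rd n_{|x|}(E)\lesssim\mu^3m(x)^2.
\end{equation}
Choosing for $\mu$ a large constant, we conclude that
$\|w\Xi\|\lesssim\|w\Psi\|\lesssim\|wm\|$. We use this with $a=5/4$, $b=s+1/4$, and
$$
w_x(y):=\frac{\omega(y)^{1-s}}{|y-x|^{5/4}(1+|y-x|)},\qquad
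\omega(y):=\frac{|x|+|y|}{1+|x|+|y|}.
$$
Treating the region $|y|\le\min\{|x|/2,1\}$ separately, one finds
$\|w_xm\|\lesssim1$ uniformly in $x$.

Now let $\mu$ be arbitrary. Iterating \eqref{eq} gives
$$
q\Psi=2^kqS^k\Psi-\sum_{j=1}^k2^{j-1}qS^jK^{1/2}Y\Xi.
$$
For $\lambda=\ri t$, the symbols of $qS^k$ and $qS^jK^{1/2}$ are bounded by
$C(1+|t|)^{-3/8}$ times $\mu^{1-k}$ and $\mu^{-1/8}$, respectively. Lemma
\ref{kernel} and the Schwarz inequality yield
$$
\|(q\Psi)(x)\|^2\lesssim(\mu^{1-k}+\epsilon\mu^{-1/8})^2
\int\frac{\Omega(x,y)^2\re^{-2c_2|x-y|}}{|x-y|^{21/4}w_x(y)^2}\rd y.
$$
Since $\Omega\,\omega^{s-1}\lesssim(m(x)+m(y))(1+|x-y|)$, the integral is at most a
constant times
$$
\int(m(x)^2+m(y)^2)|x-y|^{-11/4}\re^{-c_2|x-y|}\rd y\lesssim m(x)^2.
$$
This proves the last claim. Taking $\mu=1$ and adding \eqref{pauli} gives the bound
on $\Psi(x)$.

Finally, $g\Psi$ is continuous for $x\ne0$, by \eqref{bernstein} and
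\eqref{interior} applied in dyadic energy intervals. It converges to $\Psi$
locally uniformly there as $\mu\to\infty$.
\end{proof}

\section{Controlling the screening potential}

Let $\varsigma_t$ be the uniform probability measure on the sphere of radius $t$,
and let $\varsigma_X:=\sum_j\varsigma_1(\cdot-x_j)$. We write
$\cC[\varsigma]:=\frac12\iint|x-y|^{-1}\varsigma(\rd x)\varsigma(\rd y)$ for the
Coulomb energy. The following lemma keeps the positive term in Onsager's
inequality, as was done in \cite{MS19}.

\begin{lemma}\label{coercive}
For $N\le Z+1$ we have
$H_N\ge E_Z+\alpha\,\cC[\varsigma_X-\rho^\TF]-CZ^{2/7}$.
\end{lemma}

\begin{proof}
Newton's theorem and \eqref{V} give
$$
\alpha\sum_{i<j}|x_i-x_j|^{-1}\ge\alpha\,\cC[\varsigma_X]-\frac{\alpha N}2
\ge\alpha\,\cC[\varsigma_X-\rho^\TF]+\sum_jV(x_j)-\alpha\,\cC[\rho^\TF]-C.
$$
By \eqref{HS} it suffices to show $\sum_ie_i\ge-\cS-CZ^{2/7}$, where the $e_i$ are
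the lowest negative eigenvalues of $\Lambda(h+V)\Lambda$, at most $Z+1$ in number.
Let $u_i$ be the orthonormal eigenfunctions and $A:=D_0-\phi$. Then
$Au_i=(1+e_i)u_i+(1-\Lambda)Vu_i$. Since $V\ge0$, we have
$\sum e_i^2\le\tr h_-^2$. Therefore
$$
2\sum_ie_i\ge\sum_i(\|Au_i\|^2-1)-C.
$$

Let $\ell:=Z^{2/21}$ and $\vartheta:=\ell^{-1/2}$. Choose $\chi_1^2+\chi_2^2=1$ with
$\chi_1$ supported in $|x|\le2\ell$, $\chi_2$ supported in $|x|\ge\ell$, and
$\iota:=|\nabla\chi_1|^2+|\nabla\chi_2|^2\lesssim\ell^{-2}\one_{|x|\le2\ell}$. Then
$$
\|Au\|^2-\|u\|^2=\sum_{j=1,2}\big(\|A\chi_ju\|^2-\langle\chi_ju,(1+\iota)\chi_ju\rangle\big).
$$
For $v=\chi_1u$ the summand is at least
$\langle v,(C^{-1}|p|-C\one_{|x|\le2\ell})v\rangle$. By Daubechies' inequality
$\tr(|p|-U)_-\lesssim\int U_+^4$ \cite{Da}, these terms contribute at least
$-C\ell^3$.

For $v=\chi_2u$ we use $\phi\le1/\ell$ on the support of $v$, and
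$\iota\lesssim\vartheta\phi$. The summand equals
\begin{multline*}
\|\nabla v\|^2-2\langle v,\beta\phi v\rangle-2\Rea\langle\phi v,\balpha\cdot\bp v\rangle
+\|\phi v\|^2-\langle v,\iota v\rangle\\
\ge(1-\vartheta)\|\nabla v\|^2-\langle v,(2\beta+C\vartheta)\phi v\rangle.
\end{multline*}
The two lower components contribute non-negatively. By \eqref{SS}, the two upper
components contribute at least $-2(1+C\vartheta)\cS-C$ in total. Since
$\ell^3=\vartheta Z^{1/3}=Z^{2/7}$, the claim follows.
\end{proof}

\begin{lemma}\label{fluct}
For all $y\ne0$,
$$
\|(\alpha W(y)-V(y))\psi\|^2+\alpha^2\int\frac{\rho(x)}{|x-y|^2}\rd x
\lesssim\tau^2+\frac{\alpha^2}{|y|}.
$$
\end{lemma}

\begin{proof}
Lemma \ref{pot} gives $\langle\psi,\cN\psi\rangle\lesssim Z^{1/3}$ and
$\int\rho(x)|x-y|^{-1}\rd x\lesssim Z^{1/3}$. We use the latter for $|x-y|>1$, and
$\rho\lesssim m^2$ for $|x-y|\le1$. This gives
\begin{equation}\label{diag}
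\int\rho(x)|x-y|^{-2}\rd x\lesssim Z^{1/3}+|y|^{-1},
\end{equation}
which suffices for the second term.

Let $\varrho:=Z^{2/3-1/42}$. Split $|x|^{-1}=v^>+v^<$, where
$v^>:=|x|^{-1}*\varsigma_1*\varsigma_\varrho$, and accordingly $W=W^>+W^<$. The
Schwarz inequality for $\cC$ gives
$$
|\alpha W^>(y)-(V*\varsigma_\varrho)(y)|^2\le2\alpha^2\varrho^{-1}\cC[\varsigma_X-\rho^\TF].
$$
By Lemma \ref{coercive} and \eqref{V},
$$
\|(\alpha W^>(y)-V(y))\psi\|^2\lesssim\alpha\varrho^{-1}Z^{2/7}+\epsilon^3\varrho
\lesssim\epsilon^2Z^{-1/42}.
$$

Next, $0\le v^<(x-y)\le3w(x)^2$ for the weight
$w(x):=|x-y|^{-1/2}(1+|x-y|/\varrho)^{-1/2}$, which has $a=b=1/2$. By \eqref{WK}
and Proposition \ref{uv},
\begin{align*}
\|W^<(y)\psi\|^2&\le\int\frac{\rho(x)}{|x-y|^2}\rd x
+3\int w(x)^2\langle\Psi(x),W(y)\Psi(x)\rangle\rd x\\
&\lesssim Z^{1/3}+|y|^{-1}+Z^{1/3}\int w^2\rho.
\end{align*}
We split the last integral at $|x-y|=M:=Z^{1/420}$ and at
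$|x-y|=\varrho':=Z^{2/3-1/84}$. Using $\rho\lesssim m^2$ in the inner region and
\eqref{shell} in the other two, we get
$$
\int w^2\rho\lesssim M^2+\frac{Z^{1/3}}M+M^{3/2}\sqrt{\varrho'}
+\frac\varrho{\varrho'}Z^{1/3}\lesssim Z^{1/3-1/420}.
$$
Since $\epsilon^2Z^{-1/420}\le\tau^2$, the lemma follows.
\end{proof}

We also need to know that an additional electron gains little energy.

\begin{lemma}\label{affinity}
For large $Z$ we have $E_{Z+1}\ge E_Z-\tau$.
\end{lemma}

\begin{proof}
Assume $\cA:=E_Z-E_{Z+1}>0$. Take unit vectors $\psi'$ with
$(H_{Z+1}-E_{Z+1})\psi'\to0$. Below, $o(1)$ refers to this limit at fixed $Z$. Put
$\Phi(x):=\sqrt{Z+1}\,\psi'(x,\cdot)$ and $K':=H_Z-E_{Z+1}\ge\cA$. Then
\begin{equation}\label{eq2}
(h+K'+\alpha W(x))\Phi=o(1)
\end{equation}
holds weakly in $\gH\otimes\gH_Z$. Testing with $\Phi$ gives
$\langle\Phi,K'\Phi\rangle\lesssim Z^{1/3}$.

Let $R:=Z^{2/3+1/200}$. Choose a smooth $\theta$ with values in $[0,1]$ which
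vanishes for $|x|\le R$, equals one for $|x|\ge2R$, and has
$|\nabla\theta|\lesssim1/R$. The operator $X:=(1-\Lambda)\theta\Lambda$ satisfies
$|D|X+X|D|=-(1-\Lambda)[D,\theta]\Lambda$. Solving this with the semigroup
$\re^{-t|D|}$ gives $\||D|^{1/2}X\|\lesssim1/R$. The same holds with $\theta^2$ in
place of $\theta$.

We test \eqref{eq2} with $\Lambda\theta^2\Phi$. The bound on $X$ and Lemma
\ref{weyl}(a) give
$$
\Rea\langle\theta^2\Phi,h\Phi\rangle=\langle\theta\Phi,(D-1)\theta\Phi\rangle
\ge-\frac{10}R\|\theta\Phi\|^2-\frac{CZ}{R^2}.
$$
Since $0\le W(x)\lesssim K'+Z^{1/3}$ and $K'$ commutes with $\Lambda$ and $\theta$,
$$
\Rea\langle\Lambda\theta^2\Phi,\alpha W\Phi\rangle
\ge-\alpha|\langle(1-\Lambda)\theta^2\Phi,W\Phi\rangle|\ge-CZ\epsilon/R.
$$
Altogether, $(\cA-10/R)\|\theta\Phi\|^2\le CZ\epsilon^2+o(1)$.

To bound $\|\theta\Phi\|$ from below, put $\chi:=1-\theta^2$. By Lemma
\ref{coercive}, the expectation of $\cC[\varsigma_X-\rho^\TF]$ in $\psi'$ is
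$O(Z^{9/7})$. Also
$|\int\chi\,\rd\varsigma|\lesssim\|\nabla\chi\|_2\,\cC[\varsigma]^{1/2}$. Hence, by
\eqref{V},
$$
\|\theta\Phi\|^2\ge\int\theta^2\rho^\TF-CR^{1/2}Z^{9/14}-CZ/R\gtrsim Z^{1-3/200}.
$$
So $\cA\lesssim R^{-1}+\epsilon^2Z^{3/200}=o(\tau)$ as $Z\to\infty$.
\end{proof}

\section{Proof of the strong Scott conjecture}

\subsection{Removing and adding an electron}

Let $a(f)$ and $a^*(f)$ be the fermionic annihilation and creation operators. On
$\overline{\gH_{Z-1}}\oplus\gH_{Z+1}$, where the bar denotes the conjugate Hilbert
space, define
$$
L:=(E_Z-H_{Z-1})\oplus(H_{Z+1}-E_Z),\qquad
\cJ f:=\overline{a(f)\psi}\oplus a^*(f)\psi\quad(f\in\gH).
$$
By the anticommutation relations, $\cJ$ is a linear isometry. Let $P$ be the
projection onto the first summand. Then $L\le0$ on $\Ran P$, and by Lemma
\ref{affinity}, $L\ge-\tau$ on $\Ran(1-P)$.

\begin{lemma}\label{intertwine}
Let $\bar V\in\rz$ and $f\in\dom h$. Then $\cJ f\in\dom L$, and
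$\cR f:=L\cJ f-\cJ(h+\bar V)f$ satisfies
$$
\|\cR f\|\lesssim\|(V-\bar V)f\|+\tau\|f\|+\alpha\||D|^{1/2}f\|.
$$
\end{lemma}

The proof uses that the terms of highest order cancel in the anticommutator of a
cubic operator with its adjoint. This device is familiar from Erdahl's
representability conditions \cite{Er}.

\begin{proof}
We work in the Fock space over all of $L^2(\rz^3:\cz^4)$, and include the spin in
the integration variables. Put $U(x):=\alpha W(x)-\bar V$ and
$\cT:=\int f(x)a_x^*U(x)\rd x$. Commuting the Hamiltonian with $a(f)$ and $a^*(f)$
shows, in the sense of forms, that $\cR f$ is the orthogonal projection of
$\overline{\cT^*\psi}\oplus\cT\psi$ onto $\overline{\gH_{Z-1}}\oplus\gH_{Z+1}$. It
therefore suffices to bound $\|\cT\psi\|^2+\|\cT^*\psi\|^2$.

We first replace the Coulomb kernel in $W$ by its minimum with a large constant.
Let $v=v(x-x')$ be $\alpha$ times this bounded kernel, and put
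$$
I_1^2:=\int|f(x)|^2\|U(x)\psi\|^2\rd x,\qquad I_2^2:=\int|f|^2\,(v^2*\rho).
$$
The $U(x)$ commute with each other, and $U(x)a_{x'}=a_{x'}U(x)-va_{x'}$. Hence
\begin{align*}
\|\cT\psi\|^2&=I_1^2-\iint f(x)\overline{f(x')}\,
\langle a_xU(x')\psi,a_{x'}U(x)\psi\rangle,\\
\|\cT^*\psi\|^2&=\iint f(x)\overline{f(x')}\,
\langle a_xU(x')\psi-va_x\psi,\ a_{x'}U(x)\psi-va_{x'}\psi\rangle.
\end{align*}
The sum of the two is
$$
I_1^2-2\Rea\int f(x)\big\langle a_x\psi,a\big(v(x-\cdot)f\big)U(x)\psi\big\rangle\rd x
+\iint f(x)\overline{f(x')}v^2\langle a_x\psi,a_{x'}\psi\rangle.
$$
By $\|a(u)\|\le\|u\|$ and the Schwarz inequality, the second term is at most
$2I_1I_2$ and the third is at most $I_2^2$. So the sum is at most $(I_1+I_2)^2$.

By Lemma \ref{fluct} and \eqref{kato}, $I_1+I_2$ obeys the claimed bound for the
Coulomb kernel. We remove the truncation by dominated convergence in $I_1$ and
$I_2$, and by weak lower semicontinuity of the norm.
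\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Take $\mu:=Z^{1/4000}$ and $k:=4001$ in the filters. Put $\bar V:=V(r)$,
$T:=1/(1+r)$, and $m:=m(r)$. Then $0\le\bar V\lesssim\min\{\epsilon,T\}$, and
$\mu^3\tau\le T$ for large $Z$.

Let $\zeta$ be a $\cz^4$-valued measure of total variation at most one on the
sphere $|y|=r$. We will show
\begin{equation}\label{goal}
\Big|\Big\|\int\zeta^*(\rd y)\Psi(y)\Big\|^2
-\langle\zeta,\one(h\le-\bar V)\zeta\rangle\Big|\lesssim\epsilon Z^{-\delta}m^2T^{1/2}.
\end{equation}
Point masses give the claim for $\rho_Z$. Multiples of the spherical spinors give
the claim for $\rho_{Z,\kappa}$, see \eqref{kanal}.

Put $u:=\Lambda g(D)\zeta\in\gH$ and $u_t:=(h+\bar V-\ri t)^{-1}u$. We will apply
Lemma \ref{tauber} with
$$
b(t):=C\mu^{3/2}m\,t^{-1/2}(t+T)^{1/4}\qquad(t\ge\tau).
$$
Note that $b(t)\ge mt^{-1/4}$.

\emph{Step 1: the size of $u_t$.} For $\tau\le t\le1$ we have
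$$
n_r([-\bar V-t,-\bar V+t])\lesssim m^2t(t+T)^{1/2}.
$$
For $t\ge T$ this is Lemma \ref{weyl}(b). For $t\le T$ it is Lemma \ref{dos} with
$e=\bar V+t$, because $\bar V^{3/2}\lesssim\tau$. Now
$$
\|u_t\|^2\le\int\frac{g(1+E)^2\,\rd n_r(E)}{(E+\bar V)^2+t^2}.
$$
We decompose the region $|E+\bar V|\le1$ dyadically, and use \eqref{pauli} for the
rest and for $|t|\ge1$. This gives $\|u_t\|\lesssim b(|t|)$. Splitting at $E=1$ we
also get
$$
\alpha\||D|^{1/2}u_t\|\lesssim\alpha\|u_t\|+\frac{\alpha\mu^2m}{1+|t|}\lesssim\tau b(|t|).
$$

\emph{Step 2: localization of $u_t$.} Let $\ell:=Z^{2/3-1/500}$. Choose a radial
cutoff $\chi$ with values in $[0,1]$ and $|\nabla\chi|\lesssim1/\ell$, which
vanishes for $||y|-r|\le\ell$, equals one for $||y|-r|\ge10\ell$, and is constant
for $|y|\le2\ell$. Choose a second such cutoff $\theta$ which equals one on the
support of $\nabla\chi$ and vanishes for $|y|\le\ell$ and for $||y|-r|\le\ell/2$.
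Lemma \ref{kernel} with $F=g$ gives
$\eta:=\|\chi u\|+\|\theta u\|\lesssim m\ell^{-3/2}$.

We use the equation $(D-1+\bar V-\ri t)u_t=u$ twice. Let $v$ be the two lower
components of $\theta u_t$. Testing with $\beta\theta^2u_t$ and taking the real
part gives
$$
\|v\|^2\lesssim\ell^{-1}\|u_t\|^2+\eta\|u_t\|.
$$
Now we test with $\chi^2u_t$ and take the imaginary part. Since $\balpha$ couples
upper to lower components,
$$
|t|\|\chi u_t\|^2\lesssim\eta\|u_t\|+\ell^{-1}\|u_t\|\|v\|
\lesssim\ell^{-3/2}(\|u_t\|+m)^2.
$$
By \eqref{V} we have $|V-\bar V|\lesssim\tau+\epsilon\chi$. Moreover,
$\epsilon\ell^{-3/4}\le\tau^{3/2}$. So for $|t|\ge\tau$,
$$
\|(V-\bar V)u_t\|\lesssim\tau\|u_t\|+\tau(\tau/|t|)^{1/2}(\|u_t\|+m)\lesssim\tau b(|t|).
$$
With Step 1 and Lemma \ref{intertwine}, this gives $\|\cR u_t\|\lesssim\tau b(|t|)$.

\emph{Step 3: conclusion.} Lemma \ref{tauber} now applies with $A=h+\bar V$, if the
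constant in $b$ is large enough. We have $\|P\cJ u\|=\|a(u)\psi\|$ and
$\|P_0u\|^2\le n_r(0)\lesssim m^2T^{3/2}$. Furthermore,
\begin{gather*}
\tau\int_\tau^\infty\frac bt\lesssim\mu^{3/2}m\tau^{1/2}T^{1/4},\qquad
\int_\tau^Tb^2\lesssim\mu^3m^2T^{1/2}\log Z,\\
\int_T^\infty\frac bt\lesssim\mu^{3/2}mT^{-1/4}.
\end{gather*}
Therefore $\|a(u)\psi\|\lesssim mT^{3/4}$ and
$$
\big|\|a(u)\psi\|^2-\|P_0u\|^2\big|\lesssim\tau\mu^3m^2T^{1/2}\log Z
\lesssim\epsilon Z^{-\delta}m^2T^{1/2}.
$$
It remains to remove the filter. Since $|1-g^2|\lesssim\mu^{-k}\le Z^{-1}$ on
$[0,1]$, the number $\|P_0u\|^2$ differs from
$\langle\zeta,\one(h\le-\bar V)\zeta\rangle$ by $O(Z^{-1}m^2T^{3/2})$. By
Proposition \ref{uv}, the vector $a(u)\psi=\int\zeta^*(\rd y)(g\Psi)(y)$ differs from
$\int\zeta^*(\rd y)\Psi(y)$ by $O(\epsilon Z^{-\delta}m)$ in norm. This proves
\eqref{goal}.\qed

\subsection{Proof of the other theorems}

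\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{dos} with $e=V(x)$ gives
$$
0\le\rho^H(x)-n_r(-V(x))\lesssim\epsilon\,m(x)^2(1+r)^{-1/2}.
$$
We add the error of Theorem \ref{t4} and divide by $\rho^H$, using \eqref{rhoH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{V} we have $V(x)=a_\TF\gamma^2\epsilon+O(\epsilon^{3/2})$ for $|x|\le R$.
The claim follows from Theorem \ref{t4} and Lemma \ref{threshold} with $e=V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The first claim is Lemma \ref{weyl}(c) with $e=0$. For the second one it suffices
to consider sequences $x_Z$ for which $r=|x_Z|\le RZ^{2/3}$ is either bounded or
tends to infinity. In the first case we use Theorem \ref{t1} and $\Theta(0)=1$. In
the second case we have $\gamma-rV(r)=\gamma\Theta(\gamma\epsilon r)$, so Theorem
\ref{t4} and Lemma \ref{weyl}(c) give
$$
r^{3/2}\rho_Z(x_Z)=\frac{(2\gamma)^{3/2}}{3\pi^2}\Theta(\gamma\epsilon r)^{3/2}+o(1).
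$$
Since $\Theta$ is bounded away from zero on $[0,\gamma R]$, the claim follows.
\end{proof}

\appendix

\section{Partial wave analysis}\label{a:pw}

We use the spherical spinors $\Phi^\pm_{\kappa,j}$, $|j|\le|\kappa|-\frac12$, with the
conventions of \cite[Appendix A]{MS}; see also Thaller \cite{Th}. For a pure state,
\begin{equation}\label{kanal}
\rho_{Z,\kappa}(x):=\frac1{4\pi}\sum_{\pm,j}
\Big\|\int_{\mathbb S^2}\Phi^\pm_{\kappa,j}(\omega)^*\Psi(|x|\omega)\,\rd\omega\Big\|^2.
\end{equation}
For $u=r^{-1}(F\Phi^+_{\kappa,j}+G\Phi^-_{\kappa,j})$ and $\varphi=(F,G)$, the equation
$Du=\lambda u$ becomes
$$
\varphi'=\Big(\frac{A_\kappa}r+B_\lambda\Big)\varphi,\qquad
A_\kappa:=\begin{pmatrix}\kappa&\gamma\\-\gamma&-\kappa\end{pmatrix},\qquad
B_\lambda:=\begin{pmatrix}0&1+\lambda\\1-\lambda&0\end{pmatrix}.
$$
We have $A_\kappa^2=s_\kappa^2$, $B_\lambda^2=1-\lambda^2$, and
$A_\kappa B_\lambda+B_\lambda A_\kappa=-2\gamma\lambda$. The projections
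$\varphi\mapsto\varphi_\pm:=\frac12(1\pm A_\kappa/s_\kappa)\varphi$ are bounded
uniformly in $\kappa$. Differentiating the system gives
\begin{equation}\label{coulomb}
\varphi_\pm''+\Big(\lambda^2-1+\frac{2\gamma\lambda}r
-\frac{s_\kappa(s_\kappa\mp1)}{r^2}\Big)\varphi_\pm=0.
\end{equation}

The regular solution is $\varphi_\kappa(r,\lambda)=\sum_{i\ge0}a_ir^{s_\kappa+i}$.
Here $a_0$ is a unit vector with $A_\kappa a_0=s_\kappa a_0$, and
$a_i=(s_\kappa+i+A_\kappa)B_\lambda a_{i-1}/(i(2s_\kappa+i))$. Hence, uniformly in
$\kappa$ and $\lambda\in\cz$,
\begin{equation}\label{frob}
|r^{-s_\kappa}\varphi_\kappa(r,\lambda)-a_0|\le\re^{C(1+|\lambda|)r}-1.
\end{equation}
We fix $c_0\in(0,1/4)$ such that the right side is at most $1/2$ for
$r(1+|\lambda|)\le4c_0$. The Wronskian is constant, so every independent solution
is at least of size $r^{-s_\kappa}$ at zero. By \eqref{kato}, such solutions do not
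occur in $\dom D$.

The eigenfunction expansion gives measures $\sigma_\kappa$ such that
$$
n_{r,\kappa}(I)=\frac{|\kappa|}{2\pi r^2}\int_{1+I}|\varphi_\kappa(r,\lambda)|^2
\rd\sigma_\kappa(\lambda),\qquad n_r=\sum_\kappa n_{r,\kappa}.
$$
In particular, \eqref{frob} implies
\begin{equation}\label{growth}
n_r(I)\lesssim(r/r')^{2s-2}n_{r'}(I)\qquad\text{if }I\subset[-1,E]\text{ and }
r\le r'\le\frac{4c_0}{2+E}.
\end{equation}
The atoms of $\sigma_\kappa$ in $(0,1)$ are located at
\begin{equation}\label{sommerfeld}
\lambda_n=\sqrt{1-\gamma^2/N_n^2},\qquad
N_n:=\sqrt{(n+s_\kappa)^2+\gamma^2},\qquad n\ge0.
\end{equation}
Evaluating the normalized eigenfunctions \cite[\S36]{BLP} at $r=0$ gives their
weights
$$
\sigma_\kappa(\{\lambda_n\})=\frac{(2\gamma)^{2s_\kappa+1}\,\Gamma(2s_\kappa+n)}
{\Gamma(2s_\kappa+1)^2\,n!\,N_n^{2s_\kappa+2}}\,\kappa(\lambda_n\kappa+s_\kappa).
$$
The sign of $\kappa$ in \cite{BLP} is opposite to ours. The weight vanishes for
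$n=0$ and $\kappa<0$, as it should.

\begin{lemma}\label{threshold}
Fix $R$. For $0<r=|x|\le R$ and $0<e\le1$,
$$
\sum_\kappa\big|n_{r,\kappa}(0)-n_{r,\kappa}(-e)-e\,\nu_\kappa(x)\big|
\lesssim e^{3/2}m(x)^2,\qquad\nu(x)\lesssim m(x)^2.
$$
\end{lemma}

\begin{proof}
Put $b_\kappa:=(2\gamma)^{2s_\kappa+1}\kappa(\kappa+s_\kappa)
\gamma^{-2}\Gamma(2s_\kappa+1)^{-2}$. For $\lambda=1$ the radial system is solved by
$$
G=J_{2s_\kappa}(\sqrt{8\gamma r}),\qquad F=-(\kappa G+rG')/\gamma.
$$
This solution is not square integrable, so $1$ is not an eigenvalue. At zero we
have $\gamma(F^2+G^2)\sim b_\kappa r^{2s_\kappa}$. Hence \eqref{nu} says that
$\nu_\kappa=|\kappa|(2\pi r^2)^{-1}b_\kappa|\varphi_\kappa(r,1)|^2$.

By Stirling's formula,
$\Gamma(2s_\kappa+n)/n!=N_n^{2s_\kappa-1}(1+O(C^{|\kappa|}/N_n))$. Also
$\lambda_{n+1}-\lambda_n=\gamma^2N_n^{-3}(1+O(1/N_n))$. By \eqref{frob} and Cauchy's
estimate in $\lambda$,
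$|\varphi_\kappa(r,\lambda_n)|^2=|\varphi_\kappa(r,1)|^2+O(N_n^{-2}r^{2s_\kappa})$.
Therefore
$$
n_{r,\kappa}(\{\lambda_n-1\})=(\lambda_{n+1}-\lambda_n)\nu_\kappa(x)
+O\Big(\frac{C^{|\kappa|}m(x)^2}{|\kappa|!\,N_n^4}\Big),\qquad
\nu_\kappa(x)\lesssim\frac{C^{|\kappa|}m(x)^2}{|\kappa|!}.
$$
We sum over all $n$ with $\lambda_n>1-e$. For these $N_n\gtrsim e^{-1/2}$, so
$\sum N_n^{-4}\lesssim e^{3/2}$. The differences telescope to
$e+O(|\kappa|e^{3/2})$. This is also true if the sum starts at $n=0$, since then
$e\gtrsim\kappa^{-2}$. The errors are summable in $\kappa$.
\end{proof}

\section{Auxiliary tools}\label{a:tools}

\subsection{Thomas-Fermi theory}

The function $\Theta$ is continuous and strictly decreasing, with $\Theta(0)=1$ and
$\Theta(t)\asymp(1+t)^{-3}$ \cite{LS,L}. Together with Newton's theorem and
$\rho_1^\TF\lesssim|x|^{-3/2}$, this gives for $R\ge1/\epsilon$
\begin{equation}\label{V}
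\begin{gathered}
0<V\le V(0)=a_\TF\gamma^2\epsilon,\qquad
|V(x)-V(y)|\lesssim\epsilon(\epsilon|x-y|)^{1/2},\\
\int\rho^\TF=Z,\qquad\int_{|x|>R}\rho^\TF\asymp Z(\epsilon R)^{-3}.
\end{gathered}
\end{equation}
Put $\cS:=2(2\pi)^{-3}\iint(p^2/2-\phi(x))_-\,\rd p\,\rd x\asymp Z^{1/3}$. In our
units the Thomas-Fermi energy is $-\cS-\alpha\,\cC[\rho^\TF]$. Handrek and
Siedentop \cite[Theorem 1]{HS} proved in particular that
\begin{equation}\label{HS}
E_Z=-\cS-\alpha\,\cC[\rho^\TF]+O(1).
\end{equation}
Finally, for the Thomas-Fermi potential the trace of the negative part of the
Schr\"odinger operator equals its phase space integral up to $O(\hbar^{-2})$; see
Solovej and Spitzer \cite{SS}. With $\hbar^2=t\epsilon$ this reads, uniformly in
$t\in[1/2,1]$,
\begin{equation}\label{SS}
2\tr_{L^2(\rz^3)}\big(\tfrac t2p^2-\phi\big)_-=t^{-3/2}\cS+O(1).
\end{equation}

\subsection{A Tauberian lemma}

The following lemma is in the spirit of Pleijel \cite{Pl}. Its constants are
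absolute.

\begin{lemma}\label{tauber}
Let $A$ and $L$ be self-adjoint operators in two Hilbert spaces. Let $\cJ$ be an
isometry with $\cJ\dom A\subset\dom L$, and put $\cR:=L\cJ-\cJ A$. Let $P$ be an
orthogonal projection commuting with $L$, such that $L\le\tau$ on $\Ran P$ and
$L\ge-\tau$ on $\Ran(1-P)$. Put $P_0:=\one(A\le0)$ and $u_t:=(A-\ri t)^{-1}u$. Assume
that
$$
\|u_t\|+\tau^{-1}\|\cR u_t\|\le b(|t|)\quad\text{for }|t|\ge\tau,
$$
and put $\eta:=\tau\int_\tau^\infty b(t)\,\rd t/t$. Then
$\|P\cJ u-\cJ P_0u\|\lesssim\eta$. Moreover, for all $T\ge\tau$,
$$
\big|\|P\cJ u\|^2-\|P_0u\|^2\big|\lesssim\eta^2+\tau\int_\tau^Tb(t)^2\rd t
+\tau\|P_0u\|\int_T^\infty b(t)\frac{\rd t}t.
$$
\end{lemma}

\begin{proof}
We have $(L-\ri t)^{-1}\cJ u=\cJ u_t-(L-\ri t)^{-1}\cR u_t$, and this vector has norm
at most $b(|t|)$. Let
$$
f(\lambda):=\frac12-\frac1\pi\arctan\frac\lambda\tau
=\frac12-\frac1{2\pi}\int_\tau^\infty
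\Big(\frac1{\lambda-\ri t}+\frac1{\lambda+\ri t}\Big)\rd t.
$$
Then $d:=P\cJ u-\cJ P_0u=d_1+d_2+d_3$, where
\begin{gather*}
d_1:=(P-f(L))\cJ u,\qquad d_3:=\cJ(f(A)-P_0)u,\\
d_2:=f(L)\cJ u-\cJ f(A)u=\frac1{2\pi}\int_{|t|\ge\tau}(L-\ri t)^{-1}\cR u_t\,\rd t.
\end{gather*}
We have $|P-f(L)|\lesssim\tau/(|L|+\tau)$, and likewise for $P_0$ and $A$. Moreover,
$$
\frac\tau{|\lambda|+\tau}\lesssim\frac\tau{|\lambda-\ri t|}\quad(\tau\le t\le2\tau),
\qquad
\frac\tau{|\lambda|+\tau}\lesssim\tau\int_\tau^\infty\frac{\rd t}{\lambda^2+t^2}.
$$
Averaging the first of these bounds over $t$ gives
$\|d_1\|+\|d_3\|\lesssim\eta$. The integral formula gives $\|d_2\|\lesssim\eta$. This
proves the first claim.

Next, $\|P\cJ u\|^2-\|P_0u\|^2=2\Rea\langle P\cJ u,d\rangle-\|d\|^2$. Both
$\|(L\pm\ri t)^{-1}P\cJ u\|$ and $\|P_0u_t\|$ are at most
$$
b_*(t):=\min\{b(t),(\|P_0u\|+C\eta)/t\}.
$$
We write
$\langle P\cJ u,d_3\rangle=\langle P_0u,(f(A)-P_0)P_0u\rangle+\langle d,d_3\rangle$,
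and use the second bound on $\tau/(|\lambda|+\tau)$ for this term and for
$\langle P\cJ u,d_1\rangle$. For $d_2$ we use its integral formula. The result is
$|\langle P\cJ u,d\rangle|\lesssim\eta^2+\tau\int_\tau^\infty b_*b$. Splitting the
integral at $T$ gives the second claim.
\end{proof}

\end{document}
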